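\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\kl}{\operatorname{KL}_2}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Minimum KL-divergence outside an $L_1$ ball: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinsker's inequality says that a distribution at $L_1$ distance at least $v$ from $Q$ has Kullback-Leibler divergence at least $v^2/2$ from $Q$. Berend, Harremo\"es and Kontorovich bounded the least such divergence, $D^*(v,Q)$, from above in terms of the balance coefficient $\beta$ of $Q$, and showed that their bound is exact for $v<4(\beta-1/2)$. We give a short proof of their theorem. The binary divergence is written as an integral whose integrand depends on the reference probability only through a quadratic. The exact formula and its range of validity then follow from factoring a quadratic.
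\end{abstract}

\section{Introduction}

\subsection{Pinsker's inequality}

The Kullback-Leibler divergence and the total variation distance,
\[
D(P\Vert Q)=\int\ln\frac{\mathrm{d}P}{\mathrm{d}Q}\dd P,
\qquad
V(P,Q)=\Vert P-Q\Vert_1,
\]
are related by Pinsker's inequality $D\ge V^2/2$, due in this form to Csisz\'ar \cite{Cs} and Kullback \cite{Ku}. The best lower bound that depends on $V$ alone is Vajda's function \cite{Va}
\[
L(v)=\inf_{P,Q:\,V(P,Q)=v}D(P\Vert Q),
\]
which was parametrized in \cite{FHT}. Bounds in the opposite direction need extra hypotheses, such as a bounded likelihood ratio; see \cite{Bi,SV}. Berend, Harremo\"es and Kontorovich \cite{BHK} instead fixed $Q$ and studied
\[
D^*(v,Q)=\inf_{P:\,V(P,Q)\ge v}D(P\Vert Q),
\]
the exponent that governs large $L_1$ deviations of the empirical distribution. Their answer involves the binary divergence
\[
\kl(y,x)=y\ln\frac yx+(1-y)\ln\frac{1-y}{1-x}.
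\]

Our setting is that of \cite{BHK}. We fix a $\sigma$-finite measure space $(\Omega,\calF,\mu)$ and write $\calP$ for the set of distributions having a density with respect to $\mu$. The densities of $P,Q\in\calP$ are $p,q$. By convention, $0\ln0=0$, $\inf\emptyset=\infty$, $\kl(y,1)=\infty$ for $y<1$, and $D(P\Vert Q)=\infty$ unless $P\ll Q$.

\subsection{Balanced and unbalanced distributions}

Write $\calR(Q)=\{Q(A):A\in\calF\}$ for the \emph{range} of $Q$, and call it \emph{full} if it equals $[0,1]$. The \emph{balance coefficient}
\[
\beta=\inf\{x\in\calR(Q):x\ge1/2\}
\]
measures how nearly $Q$ can be cut in half. One calls $Q$ \emph{balanced} when $\beta=1/2$ and \emph{unbalanced} when $\beta>1/2$. Taking complements shows that the range is symmetric about $1/2$, so
\begin{equation}\label{eq:gap}
x\in\calR(Q)\quad\Longrightarrow\quad x\ge\beta\ \text{ or }\ x\le1-\beta .
\end{equation}

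Ordentlich and Weinberger \cite{OW} showed that for unbalanced $Q$ the best constant in Pinsker's inequality is $\frac1{4(2\beta-1)}\ln\frac\beta{1-\beta}$. Gerchinovitz, M\'enard and Stoltz \cite{GMS} reproved the binary case using Taylor's formula with integral remainder. These results give the best quadratic lower bound on $D^*(v,Q)$, whereas the theorem of \cite{BHK} gives its value on an interval.

The only proof of that theorem known to us is the original one, which rests on four lemmas. The first two replace the constraint $V\ge v$ by $V=v$ and pass to binary distributions. The third uses a second-order Taylor expansion to decide whether mass should leave the heavier or the lighter atom. The fourth shows that $x\mapsto\kl(x-\delta,x)$ increases for $x\ge(1+\delta)/2$. It does so by invoking joint convexity of $D$, computing the derivative at the left endpoint, and differentiating the result in $\delta$ to find its sign.

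The new step here is to compare the two integrands in a formula for the binary divergence. This replaces the third and fourth lemmas by the single factorization (\ref{eq:factor}) below, and joint convexity is not needed. We claim no novelty for the reduction to two points, which we prove in a few lines. It is the classical first step toward Pinsker's inequality \cite{CT,OW}, and the resulting formula (\ref{eq:binary}) appears in the proof of Theorem~2 of \cite{BHK}.

\section{Main results}

Both theorems are due to Berend, Harremo\"es and Kontorovich \cite{BHK}. The first is their main result.

\begin{thm}\label{thm:main}
Let $\beta$ be the balance coefficient of $Q\in\calP$.
\begin{enumerate}
\item[(a)] If $0<v\le2\beta$, and in particular if $0<v<1$, then
\[
L(v)\le D^*(v,Q)\le\kl(\beta-v/2,\beta).
\]
\item[(b)] If $\beta>1/2$ and $0<v\le4(\beta-1/2)$, then
\[
D^*(v,Q)=\kl(\beta-v/2,\beta).
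\]
\end{enumerate}
\end{thm}

The statement in \cite{BHK} has $v<1$ in (a) and $v<4(\beta-1/2)$ in (b); the slightly larger ranges above take no extra work. For fixed $\beta<1$ and small $v$,
\[
\kl(\beta-v/2,\beta)=\frac{v^2}{8\beta(1-\beta)}+O(v^3),
\]
so for balanced $Q$ the upper bound matches Pinsker's lower bound to leading order.

\begin{thm}\label{thm:full}
Every $Q\in\calP$ with full range satisfies $D^*(v,Q)=L(v)$ for $0<v<2$.
\end{thm}

\section{Proofs}

Throughout, $\delta=v/2$. We use two elementary facts. The first is the data processing inequality for two cells: if $P\ll Q$ and $0<Q(A)<1$, then
\begin{equation}\label{eq:dpi}
D(P\Vert Q)\ge\kl(P(A),Q(A)).
\end{equation}
This is Jensen's inequality for $u\ln u$, with $u=\mathrm{d}P/\mathrm{d}Q$, applied on $A$ and on its complement. The second is that, for $0<s\le x<1$,
\begin{equation}\label{eq:int}
\kl(x-s,x)=\int_0^s\ln\left(1+\frac{t}{(x-t)(1-x)}\right)\dd t .
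\end{equation}
Indeed, $t\mapsto\kl(x-t,x)$ is continuous on $[0,x]$ and vanishes at $0$. Its derivative on $(0,x)$ is
\[
\ln\frac{x(1-x+t)}{(x-t)(1-x)},
\]
and in this fraction the numerator exceeds the denominator by exactly $t$.

\begin{lem}\label{lem:binary}
For every $Q\in\calP$ and $v>0$,
\begin{equation}\label{eq:binary}
D^*(v,Q)
=\inf_{P:\,V(P,Q)=v}D(P\Vert Q)
=\inf_{x\in\calR(Q)\cap[\delta,1)}\kl(x-\delta,x).
\end{equation}
\end{lem}

\begin{proof}
The first quantity is clearly at most the second. Given $A$ with $x=Q(A)\in[\delta,1)$, multiply $q$ by $1-\delta/x$ on $A$ and by $1+\delta/(1-x)$ off $A$. This defines a $P\in\calP$ with $V(P,Q)=v$ and $D(P\Vert Q)=\kl(x-\delta,x)$. So the second quantity is at most the third.

Now let $V(P,Q)=2s\ge v$ and $D(P\Vert Q)<\infty$. Put $A=\{p<q\}$ and $x=Q(A)$, so that $P(A)=x-s$. Then $x\ge s\ge\delta$. Also $x<1$, because $P(\Omega\setminus A)\ge s>0$ and $P\ll Q$. By (\ref{eq:dpi}) and the positivity of the integrand in (\ref{eq:int}),
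\[
D(P\Vert Q)\ge\kl(x-s,x)\ge\kl(x-\delta,x).
\]
So the third quantity is at most the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By the first equality in (\ref{eq:binary}), $L(v)=\inf_{Q'}D^*(v,Q')$. By the second, this infimum is attained at every distribution whose range is all of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
The first equality in (\ref{eq:binary}) gives $L(v)\le D^*(v,Q)$. The upper bound is trivial if $\beta=1$. Otherwise, $\beta$ is a limit of points $x\in\calR(Q)\cap[\beta,1)$. Since $\delta\le\beta$, each of them satisfies $D^*(v,Q)\le\kl(x-\delta,x)$ by (\ref{eq:binary}), and the bound follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
If $\beta=1$, then $\calR(Q)=\{0,1\}$ and both sides are infinite by (\ref{eq:binary}). So let $\beta<1$. We have $\delta\le2\beta-1\le\beta$, and hence (a) gives the upper bound.

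For the lower bound, take $x\in\calR(Q)\cap[\delta,1)$ and $0<t<\delta$. Then
\begin{equation}\label{eq:factor}
(\beta-t)(1-\beta)-(x-t)(1-x)=(x-\beta)(x+\beta-1-t)\ge0 .
\end{equation}
Indeed, by (\ref{eq:gap}), either $x\le1-\beta$ and both factors are negative, or $x\ge\beta$ and both are nonnegative, since $t<2\beta-1$. Thus replacing $x$ by $\beta$ can only increase the positive denominator in (\ref{eq:int}), and so
\[
\kl(x-\delta,x)\ge\kl(\beta-\delta,\beta).
\]
Taking the infimum over $x$ in (\ref{eq:binary}) completes the proof.
\end{proof}

\begin{rem}
It matters that (\ref{eq:int}) comes from differentiating only once. Taylor's formula with second-order integral remainder has denominator $(x-t)(1-x+t)$. The same comparison then produces the factor $x+\beta-1-2t$, and proves (b) on only half of the stated range.
\end{rem}

\section{Application: convergence of the empirical distribution}

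In \cite{BHK}, Theorem~\ref{thm:main} is applied to empirical distributions through Sanov's theorem. On a finite alphabet, the union bound of Weissman, Ordentlich, Seroussi, Verd\'u and Weinberger \cite{WOSVW} turns it into a bound for every sample size.

Let $Q$ be unbalanced, with support of size $k$, where $2\le k<\infty$. Let $\hat Q_n$ be the empirical distribution of $n$ independent draws from $Q$. Then, for $0<v\le4(\beta-1/2)$,
\begin{equation}\label{eq:tail}
\Pr\bigl(V(\hat Q_n,Q)\ge v\bigr)\le(2^k-2)\exp\bigl(-n\kl(\beta-v/2,\beta)\bigr),
\end{equation}
and the exponent is asymptotically exact.

To see this, recall Chernoff's theorem \cite{Ch}: for $0\le y<x<1$, the quantity $-\frac1n\ln\Pr(\mathrm{Bin}(n,x)\le ny)$ is at least $\kl(y,x)$ and tends to it as $n\to\infty$. The event in (\ref{eq:tail}) is the union of the events $\{\hat Q_n(A)\le Q(A)-\delta\}$ over the $2^k-2$ nonempty proper subsets $A$ of the support. Those with $Q(A)<\delta$ are empty. By Chernoff's theorem and Lemma~\ref{lem:binary}, each of the others has probability at most $\exp(-nD^*(v,Q))$, so Theorem~\ref{thm:main}(b) gives (\ref{eq:tail}). A single set with $Q(A)=\beta$ supplies the matching exponential lower bound.

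\begin{thebibliography}{99}

\bibitem{BHK}
Daniel Berend, Peter Harremo\"es, and Aryeh Kontorovich.
\newblock Minimum KL-divergence on complements of $L_1$ balls.
\newblock {\em IEEE Trans. Inform. Theory}, 60(6):3172--3177, 2014. arXiv:1206.6544.

\bibitem{Bi}
Olivier Binette.
\newblock A note on reverse Pinsker inequalities.
\newblock arXiv:1805.05135, 2018.

\bibitem{Ch}
Herman Chernoff.
\newblock A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
\newblock {\em Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem{CT}
Thomas M. Cover and Joy A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley-Interscience, second edition, 2006.

\bibitem{Cs}
Imre Csisz\'ar.
\newblock Information-type measures of difference of probability distributions and indirect observations.
\newblock {\em Studia Sci. Math. Hungar.}, 2:299--318, 1967.

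\bibitem{FHT}
Alexei A. Fedotov, Peter Harremo\"es, and Flemming Tops{\o}e.
\newblock Refinements of Pinsker's inequality.
\newblock {\em IEEE Trans. Inform. Theory}, 49(6):1491--1498, 2003.

\bibitem{GMS}
S\'ebastien Gerchinovitz, Pierre M\'enard, and Gilles Stoltz.
\newblock Fano's inequality for random variables.
\newblock arXiv:1702.05985, 2017.

\bibitem{Ku}
Solomon Kullback.
\newblock A lower bound for discrimination information in terms of variation.
\newblock {\em IEEE Trans. Inform. Theory}, 13:126--127, 1967. Correction, 16:652, 1970.

\bibitem{OW}
Erik Ordentlich and Marcelo J. Weinberger.
\newblock A distribution dependent refinement of Pinsker's inequality.
\newblock {\em IEEE Trans. Inform. Theory}, 51(5):1836--1840, 2005.

\bibitem{SV}
Igal Sason and Sergio Verd\'u.
\newblock $f$-divergence inequalities.
\newblock arXiv:1508.00335, 2015.

\bibitem{Va}
Igor Vajda.
\newblock Note on discrimination information and variation.
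\newblock {\em IEEE Trans. Inform. Theory}, 16:771--773, 1970.

\bibitem{WOSVW}
Tsachy Weissman, Erik Ordentlich, Gadiel Seroussi, Sergio Verd\'u, and Marcelo J. Weinberger.
\newblock Inequalities for the $L_1$ deviation of the empirical distribution.
\newblock Technical Report HPL-2003-97, Hewlett-Packard Laboratories, 2003.

\end{thebibliography}
\end{document}
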